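# Effects of Second Order Fluid Gradients and of Acceleration on Heavy Quark Energy Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the force needed to move a heavy quark through strongly coupled $\mathcal N=4$ SYM plasma to second order in gradients. The hydrodynamic flow and the velocity of the quark are arbitrary, the quark may accelerate slowly, and all nonlinear terms are kept. The calculation rests on an exact radial flow equation for the string, which generates the gradient expansion recursively. For a quark with large Lorentz factor $\gamma$ we show that the term of order $n$ is at most of order $\gamma^{n/2}$ times the zeroth order drag, and that this growth is attained for $n=1,2$ and for infinitely many other $n$. At every order the leading term depends only on the energy density in the quark's rest frame, and at second order it is a Schwarzian derivative. We apply the results to a quark carried along by the fluid, to Bjorken flow, and to accelerated motion in a static plasma.

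## 1 Introduction and Summary

A heavy quark in the plasma of $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory, at large $N_c$ and large 't Hooft coupling $\lambda$, is dual to a classical string trailing toward a black brane horizon. For a uniform plasma, the momentum flowing along this string gives the drag force of Refs. [1,2]. The matter made in a collision is not uniform, and Ref. [3] found that the force departs from its equilibrium value even after hydrodynamics has set in.

Lekaveckas and Rajagopal [4] explained most of this departure by deriving the force on a quark with constant velocity to first order in fluid gradients. They also found that the correction grows like $\sqrt\gamma$ relative to the leading term, and proposed a second order calculation to learn whether the expansion fails for fast quarks.

The first order result has since been extended to charged, anomalous plasmas [5]. Reiten and Sadofyev [6] have gone to all orders in gradients, but only to linear order in the velocities of both the fluid and the quark. Small departures from uniform motion in a static plasma were treated in Refs. [7,8], and special stationary strings in rotating plasmas in Ref. [9]. The nonlinear second order problem has, to our knowledge, remained open. Abbasi and Davody [10] counted 31 unknown functions of $\gamma$ in it, before allowing for acceleration. Our goal is to solve this problem, with acceleration included, and to determine the large-$\gamma$ behavior at every order.

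In Section 2 we introduce coordinates in which the trailing string hangs straight down, whatever its velocity. The string equations then become a radial flow equation that is solved by one integration per order. Radial flows of this general kind are familiar from linear response [11] and have been applied to small string fluctuations [8]. Ours is nonlinear.

In Section 3 we recover the result of Ref. [4] and then obtain our main result, the second order force (3.12). Section 3.3 shows that for fast quarks the expansion parameter is $\sqrt\gamma$ times the fluid gradients, to all orders. Section 4 contains applications and a comparison with Ref. [6]. As in Ref. [4], the quark is infinitely heavy and we work order by order in gradients. We make no claim that the series converges.

## 2 The flowing plasma and the string

### 2.1 Gravitational description of the fluid

Let $b=1/(\pi T)$. It is convenient to use the Weyl frame in which the temperature is constant, with boundary metric $g_{\mu\nu}=\eta_{\mu\nu}/b^2$. In this frame $u$ is the Landau velocity of the fluid, $w$ is the velocity of the quark, a dot is the covariant derivative with respect to the quark's proper time $\tau$, and $a=\dot w$. Denoting Minkowski quantities by a bar,

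$$
u^\mu=b\bar u^\mu,\quad w^\mu=b\bar w^\mu,\quad d\tau=\frac{d\bar\tau}{b},\quad a_\mu=\bar a_\mu-(\partial_\mu\log b)_\perp , \tag{2.1}
$$

where $\perp$ always means projection orthogonal to $w$. We count $a$ as first order in gradients. The curvature of $g$ is given by its Schouten tensor,

$$
S_{\mu\nu}=\frac{\partial_\mu\partial_\nu b}{b}-\eta_{\mu\nu}\frac{\eta^{\alpha\beta}\partial_\alpha b\,\partial_\beta b}{2b^2}. \tag{2.2}
$$

Conservation of $T_{\mu\nu}\propto g_{\mu\nu}+4u_\mu u_\nu-2\sigma_{\mu\nu}+\dots$ gives

$$
\nabla_\mu u_\nu=\sigma_{\mu\nu}+\omega_{\mu\nu}+\tfrac16\sigma^2P_{\mu\nu}-\tfrac12u_\mu V_\nu+O(\partial^3),\qquad V_\mu\equiv P_\mu{}^\nu\nabla_\lambda\sigma^\lambda{}_\nu . \tag{2.3}
$$

Here $P=g+uu$, the shear and vorticity are $\sigma_{\mu\nu}=\bar\sigma_{\mu\nu}/b$ and $\omega_{\mu\nu}=\bar\omega_{\mu\nu}/b$, and $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$, $\omega^2=\omega_{\mu\nu}\omega^{\mu\nu}$. We write $\sigma\sigma$ and $\omega\omega$ for matrix products and $\{u,X\}_{\mu\nu}=u_\mu X_\nu+u_\nu X_\mu$. We also define

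$$
\Xi=u\cdot\nabla\sigma+\sigma\sigma,\qquad \Theta_{\mu\nu}=u\cdot\nabla\sigma_{\mu\nu}+\omega_\mu{}^\lambda\sigma_{\lambda\nu}+\omega_\nu{}^\lambda\sigma_{\lambda\mu},
$$

so that the Lie derivative of the shear is $\mathcal L_u\sigma=\Theta+2\sigma\sigma$ to this order.

The dual metric is known to second order [12,13]. In our frame, the result of Ref. [13] reads

$$
ds^2=-2u_\mu dx^\mu dr+h_{\mu\nu}dx^\mu dx^\nu,\qquad h=r^2g+\frac{uu}{r^2}+2r^2F\sigma+h^{(2)}, \tag{2.4}
$$

$$
\begin{aligned}
h^{(2)}={}&\Big\{u,\;Su+\Big(\frac{2L}{r^2}-\frac r2\Big)V\Big\}-\omega\omega+\Big[\frac{\sigma^2}{3}\Big(r-\frac{K_2}{r^2}\Big)-\frac{\omega^2}{2r^4}\Big]uu\\
&+2r^2\Big[F^2\sigma\sigma+\big(\tfrac12F^2-\tilde H\big)\Theta-H\,\Xi+\tfrac13(H-K_1)\sigma^2P\Big].
\end{aligned} \tag{2.5}
$$

The functions called $H_1$ and $H_2$ in Ref. [13] are our $H$ and $F^2/2-\tilde H$. With $I=\int_r^\infty y^2F'(y)^2dy$,

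$$
\begin{gathered}
F=\int_r^\infty\frac{(y^3-1)\,dy}{y(y^4-1)},\qquad H=\tfrac12\log\Big(1+\frac1{r^2}\Big),\qquad \tilde H=\int_r^\infty\frac{H(1)-H(y)}{y(y^4-1)}\,dy,\\
K_1=\int_r^\infty\frac{I\,dy}{y^2},\qquad K_2=\int_r^\infty\frac{dy}{y^2}\big[1-y(y-1)F'-6y^3+(6y^4-2)I\big],\\
L=\int_r^\infty\xi^3d\xi\int_\xi^\infty\frac{(y-1)\,dy}{y^3(y^4-1)} .
\end{gathered} \tag{2.6}
$$

We shall also need $\varphi=\cot^{-1}r$ and

$$
m=\int_r^\infty\frac{dy}{(y+1)(y^2+1)}=\frac\varphi2-\frac14\log\frac{(r+1)^2}{r^2+1},\qquad c=\varphi-F=m-H, \tag{2.7}
$$

for which $c'=1/[r(r+1)(r^2+1)]$. The functions $K_1$, $K_2$ and $L$ will drop out of our result because

$$
\begin{aligned}
K_2+2(r^4+1)K_1&=r^3+\tfrac12(3r^2-1)+(2-r^4)H-(r^4+1)F,\\
4L&=r^3-\tfrac12r^2-(r^4-1)(\varphi-m).
\end{aligned} \tag{2.8}
$$

The second identity follows by exchanging the order of integration. For the first, write $K_1=I/r-\int_r^\infty yF'^2dy$, where the last integral equals $\frac{(r^3-1)^2}{4(r^4-1)}-\frac{r^2}4+\frac{F+H}2$. Then $I$ cancels from the derivative of the left side, which agrees with the derivative of the right side. Both sides behave as $r^2+O(1/r)$, which fixes the constant.

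We now change coordinates. At each $r$, let the old point $x$ be obtained from the new one by following the flow of $u$ for a time $-\varphi(r)$. This replaces $dx^\mu$ by $dx^\mu+u^\mu dr/(1+r^2)$, and $h$ by $\tilde h=e^{-\varphi\mathcal L_u}h$. By (2.3), $\mathcal L_uu_\mu=V_\mu/2$ and $\mathcal L_ug=2\sigma+\frac13\sigma^2P-\frac12\{u,V\}$. The new metric therefore has

$$
G_{rr}=\frac1{r^2}+O(\partial^2),\qquad G_{r\mu}=-\frac{u_\mu}{r^2}+O(\partial^2),\qquad \tilde h=r^2(g-2c\,\sigma)+\frac{uu}{r^2}+k, \tag{2.9}
$$

with

$$
k=h^{(2)}-\tfrac13\varphi r^2\sigma^2P+\tfrac12\varphi(r^2-r^{-2})\{u,V\}+r^2(\varphi^2-2\varphi F)\mathcal L_u\sigma .
$$

Collecting terms, and using (2.8) for $L$,

$$
k=2r^2\mathcal T+\frac{\sigma^2}3\Big[r^2(2H-2K_1-\varphi)P+\Big(r-\frac{K_2}{r^2}\Big)uu\Big]-\frac{\omega^2}{2r^4}uu, \tag{2.10}
$$

$$
\mathcal T=\big(\tfrac12c^2-\tilde H\big)\Theta+c^2\sigma\sigma-H\,\Xi-\frac{\omega\omega}{2r^2}+\frac1{2r^2}\Big\{u,\;Su+\Big(\frac{(r^4-1)m}{2r^2}-\frac14\Big)V\Big\}. \tag{2.11}
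$$

### 2.2 Gravitational description of the quark

Any metric with $G_{rr}>0$ can be written as

$$
ds^2=r^2\,\mathsf g_{\mu\nu}dx^\mu dx^\nu+\frac{(\alpha\,dr-\mathsf u_\mu dx^\mu)^2}{r^2}, \tag{2.12}
$$

where $\mathsf g$, $\mathsf u$ and $\alpha$ depend on $r$ and $x$. In this subsection we assume only that, at zeroth order, $\alpha=1$ and $\mathsf g$ and $\mathsf u$ are independent of $r$. For (2.9) we have $\mathsf g=g-2c\sigma$, $\mathsf u=u$ and $\alpha=1$, up to second order terms.

Slice the worldsheet into curves of constant $r$. Using $\mathsf g$, let $\tau_{\mathsf g}$ be the proper time along such a curve, $\mathsf w$ its unit tangent, and $Y$ the part of $\partial_rx$ orthogonal to $\mathsf w$. Set

$$
\Gamma=-\mathsf u\cdot\mathsf w,\qquad \mathsf N=\Gamma\mathsf w-\mathsf u,\qquad D=r^4-\Gamma^2,\qquad Z=\frac{Y}{\alpha+\mathsf N\cdot Y}.
$$

The three components of the induced metric are $-D/r^2$, $\Gamma(\alpha+\mathsf N\cdot Y)/r^2$ and $r^2Y^2+(\alpha+\mathsf N\cdot Y)^2/r^2$. The Nambu-Goto action is therefore exactly $-\frac{\sqrt\lambda}{2\pi}\int dr\,\mathcal A$, with

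$$
\mathcal A=\int d\tau_{\mathsf g}\sqrt{(\alpha+\mathsf N\cdot Y)^2+DY^2}. \tag{2.13}
$$

The momentum flux along the string is $\Pi=\delta\mathcal A/\delta(\partial_rx)$. We regard it as a one-form on the space of curves:

$$
\Pi[\delta x]=\int d\tau_{\mathsf g}\,\frac{(\mathsf N+DZ)\cdot\delta x}{\sqrt{1+DZ^2}},\qquad \mathcal A-\Pi[Y]=\int\frac{\alpha\,d\tau_{\mathsf g}}{\sqrt{1+DZ^2}}. \tag{2.14}
$$

We look for solutions in which the slope $Y$ at radius $r$ is a local functional of the curve at that radius. Let the index $A$ stand for both $\mu$ and the position along the curve. The Euler-Lagrange equation is then

$$
\partial_r\Pi_A+Y^B\partial_B\Pi_A=\partial_A\mathcal A-\Pi_B\,\partial_AY^B ,
$$

where $\partial_A$ also acts through $Y$. In terms of the exterior derivative $\mathbf d$ on the space of curves, this is

$$
\partial_r\Pi+i_Y\mathbf d\Pi=\mathbf d\int\frac{\alpha\,d\tau_{\mathsf g}}{\sqrt{1+DZ^2}} . \tag{2.15}
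$$

If (2.15) holds, every solution of $\partial_rx=Y$ solves the string equations. We require $Z$ to be smooth at the radius $r_*$ where $D=0$. By (2.14), this implies

$$
\Pi=\mathsf N\quad\text{at }r=r_* . \tag{2.16}
$$

These equations can be solved to any order. At zeroth order $Y=0$, which is the trailing string of Refs. [1,2]. Each $\mathbf d$ adds a gradient and $Y$ starts at first order, so (2.15) gives $\partial_r\Pi^{(n)}$ in terms of lower orders. By (2.14), $\Pi^{(n)}$ equals $D^{(0)}Z^{(n)}$ plus known smooth terms. Since $D^{(0)}$ has a simple zero, exactly one choice of integration constant makes $Z^{(n)}$ smooth.

This is the solution selected in Ref. [4], where the profile is expanded about a point and is required, at each order, to be regular and polynomial in time. To see this, consider two such solutions with the same endpoint. At the lowest order at which they differ, (2.13) shows that the difference $\xi$ obeys

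$$
(D^{(0)}\xi')'+2\Gamma^{(0)}\dot\xi'-\ddot\xi=0 .
$$

The coefficient of the highest power of time in $\xi$ obeys $(D^{(0)}\xi')'=0$. Regularity makes it constant, and the boundary condition makes it zero.

## 3 Computing the force on the heavy quark

For an accelerating quark the flux diverges at the boundary, because it includes the inertia of the quark. We remove this with the standard length counterterm [14]:

$$
\int d\tau\,\mathcal F\cdot\delta x=\lim_{r\to\infty}(\Pi-\mathbf d\ell_c)[\delta x], \tag{3.1}
$$

where $\ell_c$ is the bulk length of the curve on which the worldsheet is cut off.

The result does not depend on the cutoff surface. In Fefferman-Graham coordinates the area between cutoffs $z_1(\tau)$ and $z_2(\tau)$ is $\int d\tau\,(z_1^{-1}-z_2^{-1})+O(z)$, and so is the difference between their lengths. The variation of this area is the difference between the two fluxes. Hence (3.1) is also Weyl invariant, and the external proper force on a quark of mass $M_Q$ in Minkowski space is

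$$
\bar f_\mu=M_Q\,\bar a_\mu+\frac{\sqrt\lambda}{2\pi b}\,\mathcal F_\mu . \tag{3.2}
$$

From now on we write fluxes per unit $\tau$. We define

$$
\gamma=-u\cdot w,\qquad \rho=\sqrt\gamma,\qquad N=\gamma w-u,\qquad s=\sigma_{\mu\nu}w^\mu w^\nu, \tag{3.3}
$$

so that $\gamma$ is the Lorentz factor relative to the fluid, and $\dot\gamma=N\cdot a-s$ at leading order. For a symmetric tensor $t$, with $t_{ww}=t_{\mu\nu}w^\mu w^\nu$, let

$$
\mathcal M[t]_\mu=\gamma\,(2t_{\mu\nu}w^\nu+t_{ww}w_\mu)+t_{ww}u_\mu,\qquad M\equiv\mathcal M[\sigma]. \tag{3.4}
$$

These vectors are orthogonal to $w$. Note that $\mathcal M[uu]=\gamma^2N$ and $\mathcal M[P]=(\gamma^2+1)N$.

### 3.1 The horizon condition and the first order force

Condition (2.16) says that $\Pi_\mu=\tilde h_{\mu\nu}w^\nu$ at the radius where $\tilde h_{ww}=0$. It involves only $\tilde h$, so we may evaluate it with $\mathsf u=u$ and $\mathsf g=g-2c\sigma+k/r^2$. With $e^2=-\mathsf g_{ww}$ we have $\Gamma=\gamma/e$ and, through second order,

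$$
\mathsf N\,\frac{d\tau_{\mathsf g}}{d\tau}=\frac\gamma e\,\mathsf gw-e\,u=N-c(r)M+c(r)^2s\big(M+\tfrac12sN\big)+\frac{\mathcal M[k]}{2r^2}. \tag{3.5}
$$

In the remainder of the paper, **radial functions written without an argument are evaluated at $r=\rho$**. Solving $r_*^2=\gamma/e$ gives $r_*=\rho(1-cs/2)+O(\partial^2)$, and hence

$$
\Pi(r_*)=N-cM+\frac{\mathcal M[k]}{2\gamma}+c^2s\big(M+\tfrac12sN\big)+\tfrac12\rho\,c\,c'sM . \tag{3.6}
$$

At first order, (2.15) is simply $\partial_r\Pi=\mathbf d\int d\tau=a$. Through second order, the counterterm is $\mathbf d\ell_c=ra$ up to terms that vanish at the boundary. Therefore

$$
\mathcal F=N-\rho\,a-cM+\mathcal F^{(2)}+O(\partial^3). \tag{3.7}
$$

For constant Minkowski velocity, the first order terms are the result of Ref. [4]. Our $c$ is their $c_1$, and their terms proportional to $c_1$ combine into $-cM$. Their remaining terms are $-\rho a$, upon using (2.1) and the ideal fluid equations.

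Comparing $\Pi^{(1)}=(r-\rho)a-cM$ with (2.14) and (3.5) gives the slope of the string,

$$
Y^{(1)}(r)=\frac{(r-\rho)\,a+[c(r)-c(\rho)]\,M}{r^4-\rho^4}. \tag{3.8}
$$

### 3.2 The second order force

Through second order, the flow equation is

$$
\partial_r\Pi=a+c(r)E-\mathcal K[Y^{(1)}], \tag{3.9}
$$

where $E=\mathbf d\int s\,d\tau$ and $\mathcal K[Y]=i_Y\mathbf dN$. The second order metric and the term $DZ^2$ occur under $\mathbf d$ in (2.15), and so first contribute at third order.

The vector $E$ is the Euler-Lagrange expression of $\sigma_{\mu\nu}\dot x^\mu\dot x^\nu/|\dot x|$. To find $\mathcal K$, note that a displacement $Y\perp w$ produces

$$
\delta(d\tau)=a\cdot Y\,d\tau,\qquad \delta w=\dot Y_\perp,\qquad \delta u=Y\cdot\nabla u .
$$

For $X\perp w$, antisymmetrizing gives

$$
\mathbf dN(Y,X)=\int d\tau\Big[\gamma(\dot Y\cdot X-\dot X\cdot Y)+2X^\mu\omega_{\mu\nu}Y^\nu+(a\cdot Y)(N\cdot X)-(a\cdot X)(N\cdot Y)\Big].
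$$

After an integration by parts we have

$$
\begin{aligned}
E_\mu&=w^\alpha w^\beta\nabla_\mu\sigma_{\alpha\beta}-\big(2\sigma_{\mu\nu}w^\nu+s\,w_\mu\big)^{\displaystyle\cdot},\\
\mathcal K[Y]_\mu&=2\big(\gamma\dot Y_\mu+\omega_{\mu\nu}Y^\nu\big)_\perp+\dot\gamma\,Y_\mu+(a\cdot Y)N_\mu-(N\cdot Y)a_\mu .
\end{aligned} \tag{3.10}
$$

We now integrate (3.9) from $r_*$ to the boundary. After the subtraction of $ra$, the first term gives $-r_*a=-\rho a+\frac12\rho cs\,a$. The second involves $\int_\rho^\infty c(r)\,dr=-(\rho c+m)$. For the third we need $\mathcal Y\equiv\int_\rho^\infty Y^{(1)}dr=\kappa a/\gamma+JM$, where

$$
\kappa=m(1)=\frac{\pi-2\log2}{8},\qquad J(\gamma)=\int_\rho^\infty\frac{c(r)-c(\rho)}{r^4-\rho^4}\,dr . \tag{3.11}
$$

Because the lower limit varies along the trajectory,

$$
\int_\rho^\infty\dot Y^{(1)}dr=\dot{\mathcal Y}+\dot\rho\,Y^{(1)}(\rho),\qquad Y^{(1)}(\rho)=\frac{a+c'M}{4\rho^3}.
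$$

Adding these contributions to (3.6), we find

$$
\boxed{\begin{aligned}
\mathcal F^{(2)}={}&\mathcal H+c^2s\Big(M+\frac s2N\Big)+\Big(\frac{\rho cs}{2}-\frac{\dot\gamma}{4\gamma}\Big)(a+c'M)\\
&-(\rho c+m)E-\mathcal K\Big[\frac{\kappa}{\gamma}\,a+JM\Big],
\end{aligned}} \tag{3.12}
$$

where $\mathcal H=\mathcal M[k]/(2\gamma)$. By (2.10) and (2.8),

$$
\mathcal H=\mathcal M[\mathcal T]+\Big[\frac{\sigma^2}{6}\Big(3\gamma^2H-(\gamma^2+1)c-\frac{3\gamma-1}{2}\Big)-\frac{\omega^2}{4\gamma}\Big]N, \tag{3.13}
$$

with $\mathcal T$ given by (2.11) at $r=\sqrt\gamma$.

This is our main result. Each term is orthogonal to $w$, so the quark stays on shell, and each is regular at $\gamma=1$. All the coefficients are elementary except $\tilde H$ and $J$, which are single integrals of elementary functions. When using (3.7), the acceleration in $-\rho a$ must be computed from (2.1) with the viscous correction to $\partial_\mu b$ included.

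### 3.3 Ultrarelativistic quarks, to all orders

Consider a quark with constant Minkowski velocity that passes through the origin of a given flow. Let $\epsilon$ count fluid gradients. In flat Fefferman-Graham coordinates the metric is [15]

$$
ds^2=\frac{dz^2+(\eta_{\mu\nu}+z^4t_{\mu\nu}(z,x))\,dx^\mu dx^\nu}{z^2},\qquad t_{\mu\nu}(0,x)=\frac{\eta_{\mu\nu}+4\bar u_\mu\bar u_\nu}{4b^4}+O(\epsilon).
$$

At each order in $\epsilon$, the tensor $t$ is analytic at $z=0$. This is because its coefficient functions solve ordinary differential equations with a regular singular point there, and a flat boundary produces no logarithms.

Go to the rest frame of the quark, with $x^1$ along its direction of motion and $y=x^0+x^1$. Rescale all five coordinates by $1/\sqrt\gamma$, with $\gamma$ evaluated at the origin, and hold $\delta=\epsilon\sqrt\gamma$ fixed. This has three effects.

1. A term $\epsilon^nz^j$ in $z^4t_{\mu\nu}$, where $j\ge4$, becomes $\delta^n\gamma^{-(j+n)/2}z^j$.
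2. The boost enhances the $yy$ component of a two-index tensor by $O(\gamma^2)$, and the other components by at most $O(\gamma)$.
3. The fluid fields become functions of $\delta\,y$, up to corrections of order $1/\gamma$.

At each order in $\delta$, the metric is therefore analytic in $\gamma^{-1/2}$. At $\gamma=\infty$ only the $yy$ component with $j=4$, $n=0$ survives:

$$
ds^2=\frac{dz^2+\eta_{\mu\nu}dx^\mu dx^\nu+z^4q(y)^2dy^2}{z^2}. \tag{3.14}
$$

In the original units $q=\gamma/b^2$, evaluated along the trajectory, so that $q^2\propto T_{\mu\nu}\bar w^\mu\bar w^\nu$ at leading order. For constant $q$, this is the shock wave used by Horowitz and Kovchegov [16].

To apply Section 2.2, we use the coordinate change that brings the uniform black brane to the form (2.12), inserting the local $b$ and $\bar u$. Up to factors analytic in $(br)^{-4}$, it is $z=1/r$ and $x^\mu\to x^\mu+\bar u^\mu/(3b^2r^3)$. After rescaling, it too is analytic in $\gamma^{-1/2}$, and the zero of $D$ stays at a finite radius.

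The recursion consists of differentiation, radial integration, and division by $D^{(0)}$ of functions that vanish at its zero. The integrals converge uniformly. Indeed, (2.14) and (2.15) give inductively $Z=O(r^{-3})$ and $\partial_r\Pi=\bar a+O(r^{-2})$. Every step therefore preserves smooth dependence on $\gamma^{-1/2}$. Undoing the rescaling multiplies the force by $\gamma$, so the term with $n$ gradients obeys

$$
|\bar f^{(n)}|=O(\gamma^{1+n/2}). \tag{3.15}
$$

Its leading part is the force in the geometry (3.14), which depends only on $q$.

We can read off the second order coefficient from (3.12). Take components along $N$, and set $\nu=\dot\gamma/\gamma$ and $\varsigma=s/\gamma\simeq a-\nu$. Contracting (3.10) with $u$ gives

$$
N\cdot E=-(\gamma s)^{\displaystyle\cdot}-s^2-(\mathcal L_u\sigma)_{ww}, \tag{3.16}
$$

so that $E\simeq-\gamma(\dot\varsigma+2\nu\varsigma+\varsigma^2)$. We also have

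$$
M\simeq\gamma^2\varsigma,\qquad c\simeq-\frac1{3\rho^3},\qquad \rho c+m\simeq\frac1{6\gamma},\qquad J\simeq\frac{1-2\kappa}{6\gamma^3}.
$$

The Ricci identity reads $\Xi+\omega\omega=S+\{u,Su\}-S_{uu}\,g$, which gives $\mathcal H\simeq-S_{ww}/2\simeq\dot a/2$. With $\zeta=\kappa a+(1-2\kappa)\varsigma/6$, the five terms of (3.12) become

$$
\frac{\dot a}2+\frac{\varsigma^2}6-\Big(\frac\varsigma6+\frac\nu4\Big)(a+\varsigma)+\frac{\dot\varsigma+2\nu\varsigma+\varsigma^2}{6}-(2\dot\zeta-\nu\zeta)=\frac{1-4\kappa}{6}\Big(\dot\Lambda-\frac{\nu\Lambda}2\Big),
$$

where $\Lambda=2a+\nu\simeq\dot q/q$. Returning to Minkowski space, and letting a prime on $q$ denote $d/d\bar\tau$, the force along the direction of motion is

$$
\bar f\simeq\frac{\sqrt\lambda}{2\pi}\Big[q-\frac{q'}{3\sqrt q}+\frac{2-\pi+2\log2}{12}\Big(\frac{q''}{q}-\frac32\frac{q'^2}{q^2}\Big)+\dots\Big]. \tag{3.17}
$$

The second order term is proportional to the Schwarzian derivative of $\int q\,d\bar\tau$. The five terms depend separately on the temperature and on the fluid velocity. That their sum depends only on $q$, as (3.14) requires, is a check on all of them.

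It remains to show that (3.15) is attained beyond low orders. After the coordinate change above, the area density of a string $x^1=\xi(y,r)$ in (3.14) is

$$
\Big[1-2\partial_y\xi+2q\,\partial_r\xi+r^4(\partial_r\xi)^2+\frac{2q'}{3r^3}\Big]^{1/2}.
$$

Set $q=1+\eta_0e^{py}$ and $\xi=\eta_0e^{py}X(r)$, and linearize in $\eta_0$. The equation of motion is

$$
\mathcal DX\equiv[(r^4-1)X']'+2pX'-p^2X=-\frac p{r^4}-\frac{p^2}{3r^3}.
$$

In units of $\sqrt\lambda/2\pi$, the force is $1+\eta_0e^{py}R(p)$, with $R=1+\lim_{r\to\infty}r^4X'$.

Let $W=\exp[-2p\int_r^\infty dy/(y^4-1)]$, and let $\psi$ be the solution of $\mathcal D\psi=0$ that is regular at $r=1$. For $p>0$, the equation $[W(r^4-1)\psi']'=p^2W\psi$ shows that $\psi$ is monotonic and has no zero. We normalize it by $\psi(\infty)=1$. For regular $f=O(r^{-3})$, Green's identity gives $\int_1^\infty W\psi\,\mathcal Df\,dr=\lim r^4f'$. Taking first $f=X$ and then $f=r^{-3}$,

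$$
1-R=\int_1^\infty W\psi\Big(\frac p{r^4}+\frac{p^2}{3r^3}\Big)dr,\qquad 1=\int_1^\infty W\psi\Big(\frac4{r^5}+\frac{2p}{r^4}+\frac{p^2}{3r^3}\Big)dr .
$$

It follows that $0<R<1$ for all $p>0$. Since $\psi=1+O(p^2)$, we also obtain

$$
R=1-\frac p3+\frac{1-4\kappa}{6}p^2+\dots,
$$

which independently confirms the coefficients in (3.17).

The function $R$ is analytic near the half-line $p\ge0$, is bounded on it, and is not constant. It is therefore not a polynomial, and infinitely many of its Taylor coefficients are nonzero. At each such order, a small-amplitude sound wave attains (3.15). This confirms the suspicion raised in Ref. [4]: the parameter controlling the expansion of the force is $\sqrt\gamma\,b\,\partial$, even though that controlling hydrodynamics is $b\,\partial$.

## 4 Applications

### 4.1 A quark that moves with the fluid, or nearly so

Suppose first that $w=u$ along the whole trajectory. Then $N=M=0$, and $a=V/2$ is of second order. Equations (3.7) and (3.12) reduce to $\mathcal F=-V/4-(Su)_\perp$. From (2.1) and (2.2) one finds $(\dot a+Sw)_\perp=b\,(d\bar a/d\bar\tau)_\perp$, and here $\dot a$ is of third order. Hence

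$$
\bar f_\mu=M_Q\bar a_\mu-\frac{\sqrt\lambda}{2\pi}\Big[\frac{d\bar a_\mu}{d\bar\tau}+\frac14(\partial_\lambda-3\bar a_\lambda)\,\bar\sigma^\lambda{}_\mu\Big]_\perp . \tag{4.1}
$$

The first term in the bracket is exactly the radiation reaction force in vacuum [17]. To this order, in any flow, the plasma adds only a force proportional to the divergence of the shear. Its coefficient does not depend on the temperature.

Next, hold the quark at rest in a fluid with small velocity $\vec v$, and set $\pi T=1$. To linear order, $N=-\vec v$, $a=-\partial_t\vec v+V/2$, $(Su)_\perp=-\dot a$ and $M=E=0$. Then

$$
\vec{\mathcal F}=-\vec v+\partial_t\vec v-(1-2\kappa)\,\partial_t^2\vec v-\tfrac18\nabla^2\vec v-\tfrac1{24}\vec\nabla(\vec\nabla\cdot\vec v). \tag{4.2}
$$

This agrees with Eq. (4.8) of Ref. [6], except that the last coefficient there is $\frac38=\frac1{24}+\frac13$. The difference is one of definition. Ref. [6] quotes the unsubtracted flux through a surface of constant Eddington-Finkelstein $r$, on which $1/z=r-\frac13\vec\nabla\cdot\vec v$. That cutoff gives the quark a position-dependent mass, and $\mathbf d\ell_c=-\frac13\vec\nabla(\vec\nabla\cdot\vec v)$ accounts for the difference exactly. Equation (4.2) is the force at fixed mass.

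### 4.2 Bjorken flow

In boost-invariant flow, a quark that leaves the origin with constant velocity can be boosted to zero rapidity. Its Lorentz factor $\gamma$ relative to the fluid is constant. Let $\chi=b/(3\tau_p)$, where $\tau_p$ is the Bjorken proper time.

Equation (2.3) gives $db/d\tau_p=\chi-\chi^2$, so that $a=-(\chi-\chi^2)N$ and $\dot\chi=-2\gamma\chi^2$. The shear has eigenvalues $(-\chi,-\chi,2\chi)$. In the transverse directions $\Theta=2\chi^2$ and $\Xi=3\chi^2$. We also have $\omega=V=0$ and $S_{uu}=-5\chi^2/2$. Using (3.4) and (3.16),

$$
s=-(\gamma^2-1)\chi,\qquad M=-(\gamma^2+1)\chi N,\qquad E=-3(\gamma^2+1)\chi^2N .
$$

The force is therefore

$$
\mathcal F=N\Big[1+\big(\rho+(\gamma^2+1)c\big)\chi+B(\gamma)\,\chi^2\Big]. \tag{4.3}
$$

The first order term is that of Ref. [4]. The new coefficient is

$$
\begin{aligned}
B={}&\gamma-\rho+\tfrac12-3H+(\gamma^2+1)(2c^2-c-2\tilde H)+\tfrac12c^2(\gamma^2-1)(3\gamma^2+1)\\
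&+\tfrac12\rho c\,(\gamma^2-1)\big[1+(\gamma^2+1)c'\big]+3(\gamma^2+1)(\rho c+m)-4\kappa\gamma-4\gamma^2(\gamma^2+1)J .
\end{aligned} \tag{4.4}
$$

At large $\gamma$ the bracket in (4.3) tends to

$$
1+\tfrac23\sqrt\gamma\,\chi+\tfrac23(1-4\kappa)\,\gamma\chi^2,
$$

in agreement with (3.17) for $q\propto\tau_p^{-2/3}$. The ratio of the second correction to the first is then about $0.04\sqrt\gamma/(\pi T\tau_p)$. It grows without bound, but its coefficient is small.

### 4.3 An accelerating quark in a static plasma

In a static plasma only the terms built from $a$ survive. In units with $\pi T=1$,

$$
\mathcal F=N-\sqrt\gamma\,a-2\kappa\,\dot a_\perp+\Big(2\kappa-\frac14\Big)\frac{\dot\gamma}{\gamma}\,a-\frac{\kappa a^2}{\gamma}N . \tag{4.5}
$$

The second term is the thermal mass shift, and the third is the jerk term studied at linear order in Refs. [7,8]. The last two are nonlinear in the acceleration.

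For circular motion with speed $v$ and angular frequency $\Omega$, we have $\dot\gamma=0$, $a^2=\gamma^4v^2\Omega^2$ and $\dot a_\perp=-\gamma^3\Omega^2N$. The rate of energy loss exceeds that for straight motion at the same speed by the factor

$$
1+\frac{\pi-2\log2}{8}\,(2-v^2)\,\frac{\gamma^3\Omega^2}{(\pi T)^2}. \tag{4.6}
$$

This describes analytically the onset of the crossover from drag to radiation that was found numerically in Ref. [18].

## 5 Future directions

Equations (3.7) and (3.12) require only the fluid fields and their first two derivatives along the trajectory. A natural next step is to evaluate them for the colliding sheets of Ref. [3], and to see how much of the discrepancy remaining in Ref. [4] they remove. We have not made this comparison.

The recursion of Section 2.2 needs the metric of order $n$ only at $r=\sqrt\gamma$, so the third order force is within reach once that metric is supplied. For fast quarks, solving the string equations in (3.14) without expanding would give the force when $\sqrt\gamma\,b\,\partial$ is of order one. Finally, (2.15) holds at finite $r$, which makes it a starting point for treating quarks of finite mass.
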